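\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,fullpage}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\reg}{\mathrm{reg}}

\begin{document}

\title{Finite Levels of the Matrix Range}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{47A12, 47A13, 46L07, 15A22}
\keywords{Matrix range; linear pencil; compact tuple; unitary equivalence; quantum Kippenhahn theorem}

\begin{abstract}
An irreducible compact operator is determined up to unitary equivalence by its matrix range. We study how many levels of this invariant are needed. For every $k$, the irreducible matrices sharing a single $k$th level can be as hard to classify as all matrices, and a dense set of irreducible compact operators is not determined by any finite level. For $n\times n$ matrices, at least $(2-o(1))\log_2 n$ levels are necessary. The same lower bound holds in the quantum Kippenhahn theorem, which answers a question of Lawrence. In the opposite direction, irreducible compact tuples whose first coordinate is injective, with eigenvalue multiplicities at most $\mu$, are classified by level $6^\mu$, regardless of the dimension.
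\end{abstract}

\maketitle

\section{Background and statement of main results}

Fix a tuple $A=(A_1,\ldots,A_d)$ of bounded operators on a Hilbert space $H$, and denote its operator system by $S_A$. The $k$th \emph{level} of the matrix range of $A$ is
\[
\cW_k(A)=\{(\phi(A_1),\ldots,\phi(A_d)) : \phi:S_A\to M_k \text{ is unital and completely positive}\}.
\]
Each level determines those below it, and the \emph{matrix range} $\cW(A)$ is the sequence of all levels. Throughout, tuples are self-adjoint, and a single operator $T$ is identified with the pair $(\operatorname{Re}T,\operatorname{Im}T)$. Arveson introduced the matrix range as a complete unitary invariant.

\begin{theorem}\cite{Arv70,Arv72}\label{thm:arveson}
Two irreducible compact operators with the same matrix range are unitarily equivalent.
\end{theorem}

For matrix tuples, the dual statement is the uniqueness of a minimal pencil defining a free spectrahedron \cite{HKM,Zalar}. Following \cite{DDSS}, Passer and Shalit extended Theorem \ref{thm:arveson} to compact tuples which are \emph{fully compressed}, meaning that every proper compression has a smaller matrix range \cite[Corollary 4.3]{PS}. This class contains all irreducible compact tuples. Davidson and Passer then removed compactness \cite{DP}.

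These results identify a class of tuples which the matrix range classifies. We ask how much of the matrix range the classification needs. For $n\times n$ matrices, level $n$ contains the tuple itself, so $n$ levels are enough. Two levels are not enough: every $2\times2$ matrix is unitarily equivalent to its transpose, so $\cW_2$ does not distinguish a matrix from its transpose. One might hope that some fixed level works for all irreducible operators, at least up to an ambiguity of this mild kind.

Our main theorem (proved in Section \ref{sec:wild}) shows that the ambiguity at a fixed level can be as large as the original classification problem. This remains so even for the following finer data.

\begin{definition}
A \emph{pencil of size $k$} is an expression $L(A)=X_0\otimes I+\sum_{i=1}^d X_i\otimes A_i$ with Hermitian $X_0,\ldots,X_d\in M_k$. Two tuples $A$ and $B$ are \emph{$k$-isospectral} if $L(A)$ and $L(B)$ have the same spectrum for every such $L$.
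\end{definition}

Tuples which are $k$-isospectral have the same $k$th level, by Lemma \ref{lem:levels}.

\begin{theorem}\label{thm:wild}
Let $k\geq2$ and $s=(k+3)2^{k+1}-3$. There is an irreducible $T_0\in M_s$, and an assignment of a matrix $T(u)\in M_{sr}$ to each pair $u=(u_1,u_2)$ of $r\times r$ unitaries, $r\geq1$, with the following properties.
\begin{enumerate}
\item $\det L(T(u))=(\det L(T_0))^r$ for every pencil $L$ of size $k$. In particular, $\cW_k(T(u))=\cW_k(T_0)$.
\item $T(u)$ is irreducible if and only if $u$ is irreducible.
\item $T(u)$ and $T(v)$ are unitarily equivalent if and only if $u$ and $v$ are.
\end{enumerate}
\end{theorem}

By taking Cayley transforms of real and imaginary parts, we see that the unitary classification of all irreducible matrices embeds in a single fiber of $\cW_k$. For compact operators, the failure can occur at all levels at once.

\begin{theorem}\label{thm:compact}
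Let $H$ be separable and infinite-dimensional. Every nonempty norm-open set of compact operators on $H$ contains a family $\{T(u):u\in\bT^{\bN}\}$ of irreducible, pairwise unitarily inequivalent operators such that $T(u)$ and $T(v)$ are $k$-isospectral whenever $u_j=v_j$ for all $j\leq k$.
\end{theorem}

Thus no member of the family is determined by finitely many levels. A smaller construction gives the following quantitative result.

\begin{theorem}\label{thm:log}
Let $k\geq2$ be even.
\begin{enumerate}
\item There are two irreducible, unitarily inequivalent, $k$-isospectral matrices of size $(k+3)2^{k/2-1}$.
\item There is an irreducible matrix $T$ of size $(k+4)2^{k/2}$ such that, for every pencil $L$ of size $k$, all eigenvalues of $L(T)$ have even multiplicity.
\end{enumerate}
\end{theorem}

Let $\kappa(n)$ be the least level which classifies the irreducible matrices of size at most $n$. Taking the largest admissible $k$ in part (1) gives
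\begin{equation}\label{eq:kappa}
2\log_2n-2\log_2\log_2n-O(1)\ \leq\ \kappa(n)\ \leq\ n.
\end{equation}
We do not close the gap in \eqref{eq:kappa}.

Part (2) concerns the quantum Kippenhahn theorem of Klep and Vol\v{c}i\v{c} \cite{KV}, by which an irreducible matrix tuple has a simple eigenvalue in some pencil of some size. Lawrence \cite{Law} found that size $2$ works for the known counterexamples to Kippenhahn's original conjecture, and asked whether size $2$ always works. Part (2) gives a $12\times12$ counterexample and shows that no fixed size works.

All of these examples have eigenvalues of high multiplicity. Our last theorem shows that, once multiplicity is bounded, neither the dimension nor the number of operators matters.

\begin{theorem}\label{thm:positive}
Let $A$ and $B$ be irreducible $d$-tuples of compact self-adjoint operators. Suppose that $A_1$ and $B_1$ are injective and that their eigenvalues have multiplicity at most $\mu$. If $\cW_{6^\mu}(A)=\cW_{6^\mu}(B)$, then $A$ and $B$ are unitarily equivalent.
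\end{theorem}

For matrices, injectivity can be arranged by adding the same scalar to $A_1$ and $B_1$. In separable infinite dimension, the irreducible compact operators whose real part is injective with simple eigenvalues are dense. So level $6$ is a complete invariant on one dense set of compact operators, while no finite level is a complete invariant on the irreducible operators in any nonempty open set.

The constructions rest on one observation. After taking a Schur complement, a pencil of size $k$ in a suitable pair becomes a pencil in arbitrarily many operators, but by the Cayley--Hamilton theorem its coefficients span a space of dimension at most $k$. The unused directions give symmetries of Clifford and exterior algebras. Exterior algebras play a similar role in Rosset's proof of the Amitsur--Levitzki theorem \cite{Ros}.

The closest earlier construction we know is that of Yang, Hou and Fang \cite{YHF}, who answered a question of Kadison with an infinite-dimensional operator $*$-algebra, generated by three projections, whose elements all have finite spectrum. They also use Schur complements, to confine the spectra of a matrix polynomial in many finite-dimensional representations to one finite set. Here we obtain an exact determinant identity on a family containing all pairs of unitaries, with explicit bounds on the size. The proof of Theorem \ref{thm:positive} uses the hypersurfaces on which a pencil is singular. For matrices these were studied in \cite{KV,HKV}, and they are irreducible at all sufficiently large sizes when the tuple is irreducible \cite{HKV}. We need a version of this fact with a dimension-free bound, which we prove directly.

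\section{Pencils and Schur complements}

We begin with the standard duality between levels and pencils. A pencil of size less than $k$ can be padded by an identity block, so the lemma also controls smaller sizes.

\begin{lemma}\label{lem:levels}
We have $\cW_k(A)=\cW_k(B)$ if and only if the same pencils of size $k$ are positive at $A$ and at $B$.
\end{lemma}
\begin{proof}
Every vector of $\bC^k\otimes H$ lies in $\bC^k\otimes G$ for some subspace $G$ of dimension at most $k$. Compressing to $G$, and adding copies of a state if $\dim G<k$, shows that $L(A)\geq0$ if and only if $L(Y)\geq0$ for all $Y\in\cW_k(A)$. This proves one implication.

Conversely, if the same pencils are positive, then $A_i\mapsto B_i$ defines a unital $k$-positive map $S_A\to S_B$ with a $k$-positive inverse. Every $k$-positive map from an operator system into $M_k$ is completely positive \cite[Theorem 6.1]{Pau}, so the levels agree.
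\end{proof}

Let $b=(b_1,b_2)$ be a self-adjoint pair on a space $G$. For $\iota$ in a finite index set, fix an operator $R_\iota:G\to H_\iota$ and a real number $\lambda_\iota$. All spaces are finite-dimensional for now. Let $R$ be the column with entries $R_\iota$, and define a pair on $G\oplus\bigoplus_\iota H_\iota$ by
\begin{equation}\label{eq:star}
A_1=\begin{pmatrix}b_1&R^*\\ R&0\end{pmatrix},\qquad
A_2=b_2\oplus\bigoplus_\iota\lambda_\iota I_{H_\iota}.
\end{equation}

\begin{lemma}\label{lem:schur}
Let $L$ be a pencil of size $k$ for which every $X_0+\lambda_\iota X_2$ is invertible, and put $t_\iota=X_1(X_0+\lambda_\iota X_2)^{-1}X_1$. Then
\begin{equation}\label{eq:schur}
\det L(A)=\det\Big(L(b)-\sum_\iota t_\iota\otimes R_\iota^*R_\iota\Big)\prod_\iota\det(X_0+\lambda_\iota X_2)^{\dim H_\iota}.
\end{equation}
The matrices $t_\iota$ are Hermitian, and their real span has dimension at most $k$.
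\end{lemma}
\begin{proof}
Formula \eqref{eq:schur} is the Schur complement formula. Fix an index $\iota_0$ and let $Y=X_0+\lambda_{\iota_0}X_2$. Then
\[
t_\iota=X_1\big(I+(\lambda_\iota-\lambda_{\iota_0})Y^{-1}X_2\big)^{-1}Y^{-1}X_1.
\]
The inverse in parentheses belongs to the unital algebra generated by $Y^{-1}X_2$, which has dimension at most $k$. Hence the complex span of the $t_\iota$ has dimension at most $k$. Hermitian matrices which are independent over $\bR$ are independent over $\bC$, so the same bound holds for the real span.
\end{proof}

The pencils allowed in Lemma \ref{lem:schur} are dense, so a determinant identity proved for them holds for all pencils of size $k$. Replacing $X_0$ by $X_0-zI$ turns it into an identity of characteristic polynomials.

\begin{proof}[Proof of Theorem \ref{thm:log}]
For $N\geq2$, let $\gamma_1,\ldots,\gamma_N$ be anticommuting self-adjoint unitaries acting irreducibly on a space $G$. Recall that $\dim G=2^{\lfloor N/2\rfloor}$. The projections $p_i=(I+\gamma_i)/2$ have rank $\frac12\dim G$. Let $A(\gamma)$ be the pair \eqref{eq:star} with
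\[
b=0,\qquad H_i=\ran p_i,\qquad R_i=p_i,\qquad\lambda_i=i\qquad(1\leq i\leq N).
\]
It has size $(1+N/2)\dim G$.

An operator commuting with $A(\gamma)$ preserves the eigenspaces $G,H_1,\ldots,H_N$ of $A_2$. Its restriction to $G$ commutes with each $R_i^*R_i=p_i$, so it is a scalar. Since $R_i$ is onto, the operator is the same scalar on $H_i$. Thus $A(\gamma)$ is irreducible. In the same way, a unitary equivalence between $A(\gamma)$ and $A(\gamma')$ restricts to one between $\gamma$ and $\gamma'$.

The Schur complement in \eqref{eq:schur} is
\begin{equation}\label{eq:clifford}
\Big(X_0-\frac12\sum_it_i\Big)\otimes I-\frac12S,\qquad\text{where } S=\sum_it_i\otimes\gamma_i.
\end{equation}
Suppose that $\xi\in\bR^N$ is a unit vector with $\sum\xi_it_i=0$. Then $\Gamma_\xi=\sum\xi_i\gamma_i$ is a unitary, and $I\otimes\Gamma_\xi$ anticommutes with $S$, because $\Gamma_\xi\gamma_i+\gamma_i\Gamma_\xi=2\xi_iI$.

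(1) Take $N=k+1$. Such a $\xi$ exists by Lemma \ref{lem:schur}, so the Schur complements for $\gamma$ and $-\gamma$ are unitarily equivalent. Hence $\det L(A(\gamma))=\det L(A(-\gamma))$ for all pencils of size $k$. Since $N$ is odd, $\gamma_1\cdots\gamma_N$ is a nonzero scalar, and it changes sign when $\gamma$ does. Therefore $A(\gamma)$ and $A(-\gamma)$ are inequivalent.

(2) Take $N=k+2$. There are now two orthonormal vectors $\xi,\eta$ as above. Since $N$ is even, $\chi=\gamma_1\cdots\gamma_N$ anticommutes with each $\gamma_i$. The unitaries $I\otimes\chi\Gamma_\xi$ and $I\otimes\chi\Gamma_\eta$ commute with \eqref{eq:clifford} and anticommute with each other. So every eigenspace of \eqref{eq:clifford} has even dimension, and its determinant is nonnegative. The exponents $\dim H_i=2^{k/2}$ are even, so $\det L(A(\gamma))\geq0$ for all pencils of size $k$. In particular $\det(L(A(\gamma))-zI)$ does not change sign for $z\in\bR$, and all of its roots have even multiplicity.
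\end{proof}

\begin{remark}
If $4$ divides $k$, the scalar $\gamma_1\cdots\gamma_N$ in part (1) is real. This scalar determines $\gamma$ up to equivalence, so each of the two matrices is equivalent to its own transpose. Thus $\cW_4$ fails to determine an irreducible $14\times14$ matrix even up to transposition.
\end{remark}

In the next section we replace the sign in part (1) by arbitrary unitaries.

\section{Wild families}\label{sec:wild}

Let $\Lambda=\bigoplus_{a=0}^N\Lambda^a$ be the exterior algebra of $\bC^N$, with its usual inner product. Write $\Omega$ and $\Theta$ for unit vectors in $\Lambda^0$ and $\Lambda^N$, and put $\Lambda'=\bigoplus_{0<a<N}\Lambda^a$. The operators $c_i=e_i\wedge(\cdot)$ satisfy
\[
c_ic_l+c_lc_i=0,\qquad c_i^*c_l+c_lc_i^*=\delta_{il}I,
\]
so $p_i=(I+c_i+c_i^*)/2$ is a projection. We shall turn $\Lambda$ into a loop by gluing both $\Omega$ and $\Theta$ to a base vector, with a unitary twist at one end.

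Start with a self-adjoint pair $b^0$ on $G_0=\bC^q$ such that $b_2^0$ is diagonal and the off-diagonal entries of $b_1^0$ are nonzero. Let $o$ be the first basis vector. For $1\leq j\leq m$, choose $N_j\geq3$, $\varepsilon_j>0$, and a unitary $u_j$ on a fixed finite-dimensional space $E$. Let $\Lambda_j$ be the exterior algebra of $\bC^{N_j}$, and set
\[
G=\Big(G_0\oplus\bigoplus_j\Lambda_j'\Big)\otimes E.
\]
Define $J_j:G\to\Lambda_j\otimes E$ by
\[
J_j(o\otimes e)=\Omega\otimes e+\Theta\otimes u_je,\qquad J_j|_{\Lambda_j'\otimes E}=I,
\]
and $J_j=0$ on the orthogonal complement of these two subspaces.

Let $b=b^0\otimes I$ on $G_0\otimes E$. On $\Lambda_j^a\otimes E$, let $b_1=0$ and let $b_2$ be a real scalar $\beta_{j,a}$. Finally, for $1\leq i\leq N_j$, put
\[
H_{j,i}=(p_i\Lambda_j)\otimes E,\qquad R_{j,i}=\varepsilon_j(p_i\otimes I)J_j,
\]
and choose real numbers $\lambda_{j,i}$. We require the diagonal entries of $b_2^0$, the $\beta_{j,a}$ and the $\lambda_{j,i}$ to be pairwise distinct. Denote the resulting pair \eqref{eq:star} by $A(u)$. It acts on $K\otimes E$, where $K$ is independent of $E$ and $u$.

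\begin{lemma}\label{lem:hidden}
Suppose $N_j>k$, and let $u'$ be obtained from $u$ by replacing $u_j$ with $I$. Then $\det L(A(u))=\det L(A(u'))$ for every pencil of size $k$.
\end{lemma}
\begin{proof}
We may assume that Lemma \ref{lem:schur} applies. It gives a unit vector $\xi\in\bR^{N_j}$ with $\sum_i\xi_it_{j,i}=0$. Put $c=\sum_i\xi_ic_i$. The projection $\nu=cc^*$ preserves degree and satisfies
\[
\nu\Omega=0,\qquad\nu\Theta=\Theta,\qquad\nu c_i-c_i\nu=\xi_ic.
\]
By the last identity, $I\otimes\nu$ commutes with $\sum_it_{j,i}\otimes c_i$, and hence with its adjoint. Therefore, for the unitary
\[
g=(I-\nu)\otimes I+\nu\otimes u_j
\]
on $\Lambda_j\otimes E$, the operator $I\otimes g$ commutes with $\sum_it_{j,i}\otimes p_i\otimes I$.

Let $w$ be the unitary on $G$ which equals $g$ on $\Lambda_j'\otimes E$ and is the identity on the orthogonal complement. It commutes with $b$. Moreover,
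\[
J_j(u)w=gJ_j(u'),\qquad J_l(u)w=J_l(u')\quad(l\neq j).
\]
It follows that $I\otimes w$ implements a unitary equivalence between the Schur complements for $u$ and $u'$. The other factors in \eqref{eq:schur} do not depend on $u$.
\end{proof}

The pair $A(u)$ nevertheless remembers $u$ completely.

\begin{lemma}\label{lem:intertwine}
Let $u$ act on $E$ and $v$ act on $E'$. An operator $Q$ satisfies $QA_i(u)=A_i(v)Q$ for $i=1,2$ if and only if $Q=I\otimes Q_0$, where $Q_0u_j=v_jQ_0$ for all $j$.
\end{lemma}
\begin{proof}
If $Q_0$ intertwines the unitaries, it also intertwines their adjoints, so $I\otimes Q_0$ intertwines the pairs.

Conversely, an intertwiner $Q$ is block diagonal with respect to the eigenspaces of $A_2$, and it intertwines all blocks of $A_1$ between these spaces. The condition on $b_1^0$ shows that $Q=I\otimes Q_0$ on $G_0\otimes E$ for some $Q_0$. Also, $Q$ intertwines all blocks of $R_{j,i}^*R_{j,i}$. Since $N_j\geq3$, these include, up to the factor $\varepsilon_j^2/2$, the maps
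\[
\begin{aligned}
o\otimes e&\mapsto e_i\otimes e\in\Lambda_j^1\otimes E,\\
\omega\otimes e&\mapsto c_i\omega\otimes e\qquad(\omega\in\Lambda_j^a,\ 1\leq a\leq N_j-2),\\
o\otimes e&\mapsto c_i^*\Theta\otimes u_je\in\Lambda_j^{N_j-1}\otimes E.
\end{aligned}
\]
The first two show, by induction on the degree, that $Q=I\otimes Q_0$ on $\Lambda_j'\otimes E$. The third then gives $Q_0u_j=v_jQ_0$.

Finally, $p_i\Lambda_j'=p_i\Lambda_j$. Indeed, a vector of $p_i\Lambda_j$ orthogonal to $p_i\Lambda_j'$ lies in the span of $\Omega$ and $\Theta$. It is fixed by $c_i+c_i^*$, which maps that span into $\Lambda_j'$, so it is zero. Thus $R_{j,i}$ maps $\Lambda_j'\otimes E$ onto $H_{j,i}$, and $Q=I\otimes Q_0$ there as well.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:wild}]
Take $q=1$, $m=2$ and $N_1=N_2=N=k+1$. Then
\[
\dim K=1+2(2^N-2+N2^{N-1})=s.
\]
Put $T(u)=A_1(u)+iA_2(u)$ and $T_0=T(1,1)$. Since $T(I_r,I_r)=T_0\otimes I_r$, two applications of Lemma \ref{lem:hidden} give the determinant identity in (1). The levels agree by Lemma \ref{lem:levels}. Parts (2) and (3), and the irreducibility of $T_0$, follow from Lemma \ref{lem:intertwine}.
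\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:compact}]
The open set contains a pair $b^0\oplus0$, with $b^0$ acting on a finite-dimensional subspace $G_0$. After a small perturbation, $b_2^0$ has distinct nonzero eigenvalues, and the entries of $b_1^0$ in its eigenbasis are all nonzero.

Carry out the construction with $E=\bC$ and infinitely many loops, where $N_j=j+2$. Identify the sum of the added spaces with $G_0^\perp$. The $j$th loop contributes to $A_1$ a finite-rank operator of norm at most $\varepsilon_j\sqrt{2N_j}$. Choose the $\varepsilon_j$ so that these bounds have a small sum. Choose the $\beta_{j,a}$ and $\lambda_{j,i}$ small, nonzero, and tending to zero with $j$. Then $A(u)$ is compact and lies in the given open set for every $u\in\bT^{\bN}$.

The proof of Lemma \ref{lem:intertwine} applies without change, so these pairs are irreducible and pairwise inequivalent. Suppose that $u_j=v_j$ for $j\leq k$. The compressions of $A(u)$ and $A(v)$ to $G_0$ and the first $m$ loops are $k$-isospectral by Lemma \ref{lem:hidden}, and they remain so when extended by zero. They converge in norm to $A(u)$ and $A(v)$. The spectrum of a self-adjoint operator is continuous in the norm, so the limits are $k$-isospectral.
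\end{proof}

In these examples $A_2$ is injective, and its eigenvalue multiplicities are finite but unbounded. After exchanging the two coordinates, they show that the uniform bound in Theorem \ref{thm:positive} cannot be dropped.

\section{Bounded multiplicity}

Let $A$ be a $d$-tuple of compact self-adjoint operators on $H$. We use basic facts about analytic sets \cite{Chi} and about perturbation of isolated eigenvalues \cite{Kato}. For $X\in M_k^d$, not necessarily Hermitian, write
\[
X\cdot A=\sum_iX_i\otimes A_i,\qquad F(X)=\ker(I-X\cdot A),\qquad Z_k=\{X:F(X)\neq0\}.
\]
Near a point of $Z_k$, let $\Delta(X)$ be the determinant of $I-X\cdot A$ on the Riesz subspace of $X\cdot A$ for a small disk about $1$. This is a holomorphic local equation for $Z_k$, and it does not vanish identically on the line through the point and $0$. Different choices differ by a nonvanishing holomorphic factor. Thus $Z_k$ is an analytic hypersurface, and each irreducible component $V$ has a \emph{multiplicity} $m(V)$, the order to which $\Delta$ vanishes along it. The connected group $GL_k$, acting by simultaneous conjugation, preserves $Z_k$ and therefore each component.

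For Hermitian $p\in Z_k$, let $P_p$ be the orthogonal projection onto $F(p)$, and put
\[
\delta_p(Y)=\det\big(P_p(Y\cdot A)|_{F(p)}\big).
\]
First-order perturbation theory gives
\begin{equation}\label{eq:initial}
\Delta(p+Y)=\delta_p(-Y)+O\big(\|Y\|^{\dim F(p)+1}\big).
\end{equation}
Since $\delta_p(p)=1$, the order of $\Delta$ at $p$ is exactly $\dim F(p)$.

Call a point \emph{regular} if it is Hermitian and is a smooth point of the set $Z_k$. A regular point $x$ lies on exactly one component $V$, and $\dim F(x)=m(V)$. Let $V^{\reg}$ be the set of regular points on $V$. The \emph{coordinates} of $\sum_ae_a\otimes h_a\in\bC^k\otimes H$ are the vectors $h_a$. For $\cX\subseteq Z_k$, let $H(\cX)$ be the closed span of the coordinates of all vectors in $F(x)$, $x\in\cX$.

\begin{lemma}\label{lem:regular}
Let $p\in Z_k$ be Hermitian.
\begin{enumerate}
\item There are $\eta>0$ and Hermitian tuples $X$ arbitrarily close to $p$ such that every point $tX\in Z_k$ with $|t-1|<\eta$ is regular.
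\item Every component $V$ through $p$ has regular points, and $H(\{p\})$ lies in the closed span of the corresponding spaces $H(V^{\reg})$.
\item For each component $V$, the map $x\mapsto P_x$ is continuous on $V^{\reg}$, and $H(\cX)=H(V^{\reg})$ for every nonempty relatively open $\cX\subseteq V^{\reg}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write points near $p$ as $tX$, where $t$ is near $1$ and $X$ lies in the hyperplane $\sum_i\operatorname{tr}(X_ip_i)=\sum_i\operatorname{tr}(p_i^2)$. Then $Z_k$ is locally the zero set of a reduced Weierstrass polynomial in $t$. Its discriminant is a nonzero holomorphic function of $X$, so it is nonzero at Hermitian points arbitrarily close to $p$. For such $X$, the roots give smooth points. They are real because $X\cdot A$ is self-adjoint. This proves (1).

Each component through $p$ accounts for at least one of these roots, and no other component comes near $p$. The sum of the spaces $F(tX)$ over the roots is the spectral subspace of $X\cdot A$ near $1$, which converges to $F(p)$ as $X\to p$. This proves (2).

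The smooth points of $Z_k$ lying on $V$ form a connected complex manifold. Since $Z_k$ is invariant under $X\mapsto X^*$, the set $V^{\reg}$, if nonempty, is a totally real submanifold of maximal dimension. In particular, $\cX$ lies in no proper analytic subset. So the minimum of $\dim F$ on this complex manifold is $m(V)$. The set where the minimum is attained is connected and open, it contains $V^{\reg}$, and $F$ is a holomorphic vector bundle over it. This gives continuity. If $h\perp H(\cX)$, then $\psi\mapsto\langle\psi,e_a\otimes h\rangle$ is a holomorphic section of the dual bundle which vanishes on $\cX$. It therefore vanishes everywhere, and $h\perp H(V^{\reg})$.
\end{proof}

From now on, assume that $A_1$ is injective, with eigenvalue multiplicities at most $\mu$. For an eigenvalue $\lambda$ of $A_1$, let
\[
p_\lambda=(\lambda^{-1}E_{11},0,\ldots,0)\in Z_k,\qquad\text{so that}\quad F(p_\lambda)=e_1\otimes\ker(A_1-\lambda).
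\]
Call a component \emph{primary} if it contains some $p_\lambda$, and let $r_k$ be the largest multiplicity of a primary component of $Z_k$. By \eqref{eq:initial}, $1\leq r_k\leq\mu$. By Lemma \ref{lem:regular}, the spaces $H(V^{\reg})$ for primary $V$ are nonzero and have dense span in $H$.

To compare levels, regard $(M_k^d)^\ell$ as the block diagonal subspace of $M_{\ell k}^d$. On it, $\Delta$ is the product of the local equations for the blocks. For components $V$ of $Z_k$ and $W$ of $Z_{\ell k}$, write
\[
V\prec W\quad\text{if}\quad V\times(M_k^d)^{\ell-1}\subseteq W.
\]
The position of the factor $V$ is immaterial, by invariance under conjugation. Restricting $\Delta$ gives
\begin{equation}\label{eq:restrict}
m(V)\geq\sum_{W:\,V\prec W}m(W).
\end{equation}
The intersection of $W$ with the block diagonal subspace is a hypersurface or is empty, so it is a union of such products. Since $0\notin Z_k$, every primary $W$ satisfies $V\prec W$ for some primary $V$. Consequently $r_{\ell k}\leq r_k$. The next three lemmas describe what happens when equality holds.

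\begin{lemma}\label{lem:factor}
Let $W$ be a component of $Z_{\ell k}$ with $m(W)=r_k=r$. Let $x_1,\ldots,x_\ell$ be regular points on primary components $V_1,\ldots,V_\ell$ of $Z_k$, and put $p=x_1\oplus\cdots\oplus x_\ell$. Let $g_0$ be the lowest homogeneous term of a reduced local equation $g$ for $W$ at $p$. Then $g_0^r$ divides $\delta_p$, and
\[
\deg g_0=\#\{j:V_j\prec W\}.
\]
\end{lemma}
\begin{proof}
Since $g^r$ divides $\Delta$, the first claim follows from \eqref{eq:initial}. In particular $g_0(p)\neq0$, so the order of $g$ at $p$ does not change on restriction to the block diagonal subspace. There, near $p$, the zero set of $\Delta$ consists of $\ell$ smooth hypersurfaces, one for each block. If $g$ vanishes to order $a_j$ along the $j$th, then $\deg g_0=\sum a_j$ and $ra_j\leq m(V_j)\leq r$. Thus $a_j\in\{0,1\}$. By irreducibility of $V_j\times(M_k^d)^{\ell-1}$, we have $a_j=1$ exactly when $V_j\prec W$.
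\end{proof}

For regular points $x,y\in Z_k$, consider the complex linear space
\[
\mathcal C(x,y)=\{P_x(Y\cdot A)|_{F(y)}:Y\in M_k^d\}
\]
of operators from $F(y)$ to $F(x)$. Because $P_x=P_x(x\cdot A)$, it contains $P_x(X\otimes s)|_{F(y)}$ for every $X\in M_k$ and $s\in S_A$, including $s=I$. If $p=x_1\oplus\cdots\oplus x_\ell$, then by choosing the blocks of a Hermitian $Y$ we can give $P_p(Y\cdot A)|_{F(p)}$ arbitrary real scalars as diagonal blocks, and arbitrary elements of $\mathcal C(x_i,x_j)$ as blocks above the diagonal.

\begin{lemma}\label{lem:merge}
If $A$ is irreducible and $r_{2k}=r_k$, then $Z_{2k}$ has exactly one primary component.
\end{lemma}
\begin{proof}
Let $W$ be a primary component of $Z_{2k}$ of multiplicity $r=r_k$. Suppose that $V,V'$ are primary components of $Z_k$ with $V\prec W$ and $V'\not\prec W$. Take $x\in V^{\reg}$ and $y\in(V')^{\reg}$. By \eqref{eq:restrict}, $\dim F(x)=r$. We claim that $\mathcal C(x,y)=0$.

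At $p=x\oplus y$, the form $g_0$ of Lemma \ref{lem:factor} is linear. Conjugation by $zI\oplus I$, $|z|=1$, fixes $p$ and preserves $W$, so it multiplies $g_0$ by a constant. That constant is $1$, as $g_0(p)\neq0$. Hence $g_0$ depends only on the diagonal blocks. It does not depend on the second block, since $W$ contains $\{x\}\times M_k^d$.

Given $C\in\mathcal C(x,y)$, choose a Hermitian $Y$ with diagonal blocks $\alpha x$ and $y$, whose upper right block gives $C$. Then $g_0(Y)$ is a nonzero constant times $\alpha$. So $\alpha^r$ divides
\[
\delta_p(Y)=\det\begin{pmatrix}\alpha I&C\\ C^*&I\end{pmatrix}=\det(\alpha I_r-CC^*).
\]
This forces $C=0$, proving the claim.

Let $H'$ be the closed span of the $H(V^{\reg})$ for primary $V\prec W$, and let $H''$ be the closed span for the other primary components. The claim says that $H'\perp H''$ and $H'\perp A_iH''$ for all $i$. As $H'$ and $H''$ span $H$, they reduce $A$. Since $H'\neq0$, we get $H''=0$, so every primary $V$ satisfies $V\prec W$. A second primary component of $Z_{2k}$ would now give a primary $V$ with $m(V)>r$ in \eqref{eq:restrict}, which is impossible.
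\end{proof}

The next lemma does not assume irreducibility.

\begin{lemma}\label{lem:commutant}
If $Z_k$ has exactly one primary component and $r_{3k}=r_k\geq2$, then the commutant of $A$ is not abelian.
\end{lemma}
\begin{proof}
Let $V$ be that component, and let $W$ be a primary component of $Z_{3k}$ of multiplicity $r=r_k$. Then $V\prec W$. If $p$ is a direct sum of three points of $V^{\reg}$, Lemma \ref{lem:factor} gives $\deg g_0=3$, while $\deg\delta_p=3r$. So $\delta_p$ is a constant multiple of $g_0^r$. Evaluating at $tp-Y$ shows that
\begin{equation}\label{eq:multiple}
\text{every eigenvalue of }P_p(Y\cdot A)|_{F(p)}\text{ has multiplicity divisible by }r
\end{equation}
for all Hermitian $Y$.

First apply \eqref{eq:multiple} when the only nonzero blocks are some $C\in\mathcal C(x,y)$ and its adjoint. The largest singular value of $C$ has multiplicity $r$, so $C$ is a multiple of a unitary. A complex space of square matrices whose nonzero elements are invertible has dimension at most one. Fix $x_0\in V^{\reg}$ and a neighborhood $\cX\subseteq V^{\reg}$ of $x_0$ on which $P_xP_y\neq0$. For $x,y\in\cX$, the space $\mathcal C(x,y)$ is then spanned by a unitary $U_{xy}$, which is a multiple of $P_x|_{F(y)}$.

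Next take $p=x_0\oplus x\oplus y$, and put $U=U_{x_0x}U_{xy}U_{yx_0}$. Choose $z\in\bT$ so that $1$ is an eigenvalue of $zU$. Apply \eqref{eq:multiple} to $D+D^*$, where $D$ is the unitary
\[
D=\begin{pmatrix}0&U_{x_0x}&0\\0&0&U_{xy}\\zU_{yx_0}&0&0\end{pmatrix}.
\]
The eigenspace of $D+D^*$ for the eigenvalue $2$ is $\ker(D-I)$, whose dimension is $\dim\ker(zU-I)$. This dimension must be $r$, so $U$ is scalar.

For $x\in\cX$ and $1\leq a\leq k$, let $\psi_{x,a}:F(x_0)\to H$ send $f$ to the $a$th coordinate of $P_xf$. We have shown that
\[
\psi_{x,a}^*\,s\,\psi_{y,b}=P_{x_0}P_x(E_{ab}\otimes s)P_y|_{F(x_0)}\in\bC I\qquad(s\in S_A).
\]
By Lemma \ref{lem:regular}, the ranges of the $\psi_{x,a}$ have dense span in $H$. Hence, for each unitary $R$ on $F(x_0)$, the rule $\psi_{x,a}f\mapsto\psi_{x,a}Rf$ extends to a unitary $\widetilde R$ on $H$ with $\widetilde R^*A_i\widetilde R=A_i$. The map $R\mapsto\widetilde R$ is a group homomorphism. It is injective because some $\psi_{x,a}$ is a nonzero multiple of an isometry. Since $r\geq2$, its range is not abelian.
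\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:positive}]
If $r_{6k}=r_k$ for the irreducible tuple $A$, then $r_k=r_{2k}=r_{6k}$. By Lemma \ref{lem:merge}, $Z_{2k}$ has one primary component, and Lemma \ref{lem:commutant} at level $2k$ forces $r_k=1$. Therefore the sequence $r_1,r_6,r_{36},\ldots$ strictly decreases until it reaches $1$.

Put $k=6^{\mu-1}$. Then $r_l=1$ for every multiple $l$ of $k$. Fix $l\in\{2k,6k\}$. By Lemma \ref{lem:merge}, $Z_l(A)$ has exactly one primary component $V_A$, and it has multiplicity one. The same holds for $B$, with a component $V_B$. We claim that $V_A=V_B$.

By Lemma \ref{lem:levels}, a Hermitian $X\in M_l^d$ satisfies $X\cdot A\leq I$ if and only if $X\cdot B\leq I$. Hence, if $X\cdot A$ has a positive eigenvalue, its largest eigenvalue $\rho(X)$ is also the largest eigenvalue of $X\cdot B$. Choose an eigenvalue $\lambda$ of $A_1$ with $|\lambda|=\|A_1\|$. Then $\rho(p_\lambda)=1$, so $\lambda$ is also an eigenvalue of $B_1$. Near $p_\lambda$, the sets $Z_l(A)$ and $Z_l(B)$ coincide with $V_A$ and $V_B$, respectively. So $X/\rho(X)\in V_A\cap V_B$ for all Hermitian $X$ near $p_\lambda$. By Lemma \ref{lem:regular}(1) for $A\oplus B$, we can choose $X$ so that this is a smooth point of $Z_l(A\oplus B)=Z_l(A)\cup Z_l(B)$. A smooth point lies on only one component, and the claim follows.

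Multiplicities add under direct sums. Thus, at each of the levels $2k$ and $6k$, the tuple $A\oplus B$ has exactly one primary component, of multiplicity two. By Lemma \ref{lem:commutant}, its commutant is not abelian. Since $A$ and $B$ are irreducible, Schur's lemma shows that they are unitarily equivalent.
\end{proof}

In the matrices of Theorem \ref{thm:log}(1), the eigenvalue multiplicities of $A_2$ are at most $2^{k/2}$. So the best possible level in Theorem \ref{thm:positive} lies between $2\log_2\mu-O(1)$ and $6^\mu$. The logarithmic lower bounds match the scale predicted by Bogdanov and Wee \cite{BW} for the related problem of detecting a nonzero noncommutative branching program on matrices. This suggests two questions.

\begin{question}
Is $\kappa(n)=O(\log n)$?
\end{question}

\begin{question}
Can $6^\mu$ in Theorem \ref{thm:positive} be replaced by a constant multiple of $1+\log\mu$?
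\end{question}

\end{document}
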